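\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\tO}{\tilde{O}}
\newcommand{\bott}{\mathsf{bottom}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\poly}{\mathrm{poly}}

\title{Learning Sparse Expansions in Arbitrary Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every family of orthogonal polynomials defines an $N\times N$ orthogonal transform. Given such a transform $F$ and query access to a vector $x$, the sparse recovery problem asks for the $k$ largest entries of $Fx$ in time $\poly(k\log N)$. Gilbert, Gu, R\'e, Rudra, and Wootters (ICALP 2020) solved it for Jacobi polynomials when the large entries are well separated. Their methods do not cover arbitrary supports, general families, or the Hermite and Laguerre polynomials. We ask which families admit such an algorithm, and at what cost.

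Our main result is one algorithm for every family, for both the transform and its inverse, and for every $x$. After preprocessing $F$, it achieves a $(1+\epsilon)$-approximate $\ell_2/\ell_2$ guarantee with $\tO(\kappa k)$ queries and $\tO(\kappa k^2)$ time. Here $\kappa$ is the value of a linear program that measures how evenly the rows of $F$ are spread, and it is constant for flat transforms. The same program gives a query lower bound, so we obtain an exact characterization of the families with efficient sparse recovery. For the Hermite and Laguerre transforms the algorithm takes $\tO(k^2)$ queries and $\tO(k^3)$ time, and we prove that $\Omega(k^2)$ queries are necessary when $k\lesssim N^{1/3}$.

The approach carries the Haar--Fourier method of Cai, Chen, Shao, and Wang (2026) over to transforms without shift invariance. It has two components: (1) an ordering of the roots under which every dyadic band filter has off-diagonal blocks of numerical rank $O(\log^3N)$, whatever the gaps between the roots, and (2) a sampling scheme that evaluates many such filters from one shared set of queries.
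\end{abstract}

\section{Introduction}\label{sec:intro}
We study sparse recovery for orthogonal polynomial transforms. Let $p_0,p_1,\ldots$ be the orthonormal polynomials of a measure on $\R$, and let $\lambda_0,\ldots,\lambda_{N-1}$ be the roots of $p_N$. Then
\[
Q_{\ell j}:=\frac{p_j(\lambda_\ell)}{\big(\sum_{i<N}p_i(\lambda_\ell)^2\big)^{1/2}},\qquad 0\le \ell,j<N,
\]
is an orthogonal matrix. We call $F\in\{Q,Q^\top\}$ an \emph{orthogonal polynomial transform}. With $F=Q^\top$ one reads a function at the quadrature nodes and looks for a short polynomial expansion. With $F=Q$ one reads the expansion and looks for a few spikes.

An algorithm has query access to an arbitrary $x\in\R^N$. Write $\wh x:=Fx$, and let $\bott_k(\wh x)$ be $\wh x$ with its $k$ largest entries set to zero. The goal is a sparse $z$ such that
\begin{equation}\label{eq:goal}
\|\wh x-z\|_2^2\le(1+\epsilon)\cdot\|\bott_k(\wh x)\|_2^2+\delta\cdot\|x\|_2^2 .
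\end{equation}
The transform is fixed in advance and may be preprocessed. We count the queries and the time spent after $x$ arrives.\footnote{$\tO(\cdot)$ hides a factor $(\log\frac{N}{\epsilon\delta})^{O(1)}$. In informal discussion $\epsilon$ is a constant.}

For the Fourier transform, $\tO(k)$ time suffices \cite{HIKP}. For orthogonal polynomials, the whole transform can be computed in $O(N\log^2N)$ time \cite{DHR}. If $F$ is \emph{flat}, meaning that its entries are $O(N^{-1/2})$, compressed sensing needs only $\tO(k)$ queries but takes $\poly(N)$ time \cite{RV,RW}. Sublinear time was obtained for Legendre expansions by a reduction to the Fourier case \cite{HIK}.

The most general published sublinear-time result that we know is due to Gilbert, Gu, R\'e, Rudra, and Wootters \cite{GGRRW}. They reduce $k$-sparse recovery to $1$-sparse recovery when $Q$ is flat, its roots are spread out, and the support of the signal is well separated. They then solve the $1$-sparse problem for Jacobi polynomials through cosine asymptotics. They leave the separation assumption as an open challenge, and their work gives no algorithm for a family without such asymptotics.

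\begin{question}\label{q1}
Which orthogonal polynomial transforms admit sparse recovery in time $\poly(k\log N)$ for signals with arbitrary support?
\end{question}

A second obstacle appears for measures with unbounded support. Gilbert et al.\ point out that their reduction does not apply to Hermite and Laguerre polynomials. These transforms are not flat: each basis vector has a peak at a turning point, and the position of the peak depends on the vector.

\begin{question}\label{q2}
Is there a sublinear-time sparse Hermite or Laguerre transform, and how many queries does it need?
\end{question}

\subsection{Main Results}
We answer both questions. The answers are stated in terms of one parameter of $F$.

\begin{definition}\label{def:env}
A vector $u\in\R_{\ge0}^N$ is an \emph{$\eta$-envelope} of $F$ if $\sum_s(F_{\ell s}^2-u_s)_+\le\eta$ for every row $\ell$. Let $\kappa_F(\eta)$ be the least mass $\sum_su_s$ of an $\eta$-envelope.
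\end{definition}

So an envelope dominates all but $\eta$ of the energy of each row. A flat transform has $\kappa_F(0)=O(1)$, while a permutation matrix has $\kappa_F(\eta)=(1-\eta)N$.

\paragraph{Recovery for every family.} Our first result assumes nothing about the measure, the roots, or the signal.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{inf:main}
Let $F$ be any orthogonal polynomial transform and $\kappa:=\kappa_F(\frac{c\epsilon}{k\log N})$ for a small constant $c$. There is an algorithm that makes $\tO(\kappa k/\epsilon^2)$ queries, runs in time $\tO(\kappa k^2/\epsilon^3)$, and outputs a $2k$-sparse $z$ satisfying \eqref{eq:goal}.
\end{theorem}

We make three remarks. First, every flat family gets $\tO(k)$ queries and $\tO(k^2)$ time. This removes the conditions of \cite{GGRRW} on the support and on the roots, and no $1$-sparse solver is needed. Second, the noise is arbitrary and the guarantee is of $\ell_2/\ell_2$ type. Third, the generality has a price. The algorithm is adaptive, its time exceeds its query count by a factor $k$, and it uses a signal-independent table of $\tO(N^2)$ numbers, about the size of $F$ itself.

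The dependence on $\kappa_F$ cannot be avoided, even with unlimited time. This gives the answer to Question~\ref{q1}.

\begin{theorem}[Informal version of Theorem~\ref{thm:char}]\label{inf:char}
For a sequence of orthogonal polynomial transforms, the following are equivalent:
\begin{enumerate}
\item $\kappa_F(\eta)\le\poly(\frac{\log N}{\eta})$;
\item $1$-sparse recovery is possible with $\poly(\frac{\log N}{\epsilon})$ queries;
\item $k$-sparse recovery is possible in time $\poly(k,\frac1\epsilon,\log\frac N\delta)$ for all $k$.
\end{enumerate}
\end{theorem}

\paragraph{Hermite and Laguerre transforms.} For these families we show $\kappa_F(\eta)=O(\frac{\log N}{\eta})$. The resulting query bound is quadratic in $k$, and this is the correct order.

\begin{theorem}[Informal version of Theorem~\ref{thm:HL}]\label{inf:HL}
The Hermite transform, every Laguerre transform, and their inverses admit sparse recovery with $\tO(k^2)$ queries and $\tO(k^3)$ time. For $k\lesssim N^{1/3}$, any algorithm with a constant approximation factor needs $\Omega(k^2)$ queries.
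\end{theorem}

\paragraph{Techniques and tools.} We build on two ideas from the work of Cai, Chen, Shao, and Wang \cite{CCSW} on off-grid Fourier-sparse signals. They observe that the Fourier coefficients of a truncated exponential sum form a rational function of the index, so that Haar vectors on dyadic blocks compress them. They then access each wide Haar filter by importance sampling instead of evaluating it. For orthogonal polynomials, the Christoffel--Darboux formula supplies the rational structure. We turn it into the following statement, which holds with a universal constant.

\begin{lemma}[Informal version of Theorem~\ref{thm:filters}]\label{inf:filters}
The roots of any orthogonal polynomial can be ordered so that, for every dyadic block of rows of $F$, the projector onto these rows has off-diagonal dyadic blocks of numerical rank $O(\log^3N)$.
\end{lemma}

The algorithm of \cite{CCSW} finishes with a sparse FFT, which has no counterpart here. We replace it by a tree search in which all surviving filters share their samples. Table~\ref{tab} summarizes the bounds.

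\begin{table}[h]\centering
\begin{tabular}{|l|l|l|l|l|}\hline
family & result & support & queries & time\\\hline
flat & \cite{RV} & arbitrary & $\tO(k)$ & $\poly(N)$\\
Jacobi & \cite{GGRRW} & separated & $\poly(k\log N)$ & $\poly(k\log N)$\\\hline
flat & Theorem~\ref{inf:main} & arbitrary & $\tO(k)$ & $\tO(k^2)$\\
arbitrary & Theorem~\ref{inf:main} & arbitrary & $\tO(\kappa k)$ & $\tO(\kappa k^2)$\\
Hermite, Laguerre & Theorem~\ref{inf:HL} & arbitrary & $\tO(k^2)$, tight for $k\lesssim N^{1/3}$ & $\tO(k^3)$\\\hline
\end{tabular}
\caption{Sparse recovery for orthogonal polynomial transforms. The first two rows have error guarantees different from \eqref{eq:goal}.}\label{tab}
\end{table}

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:filters} constructs the filters. Section~\ref{sec:alg} proves Theorem~\ref{inf:main}, Section~\ref{sec:char} proves Theorem~\ref{inf:char}, and Section~\ref{sec:HL} proves Theorem~\ref{inf:HL}. Related work is discussed in Appendix~\ref{sec:related}.

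\section{Preliminaries}\label{sec:prelim}
Let $[N]:=\{0,\ldots,N-1\}$ and $L:=\lceil\log_2N\rceil$. We write $\lesssim$, $\gtrsim$, and $\asymp$ for relations up to constant factors. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. For $S\subseteq[N]$, $\Pi_S$ is the coordinate projector and $v_S:=\Pi_Sv$. The commutator of two matrices is $[X,Y]:=XY-YX$. Arithmetic on real numbers has unit cost, and the preprocessing is given $Q$ and the roots.

\paragraph{Orthogonal polynomials.} The family satisfies a recurrence
\begin{equation}\label{eq:rec}
\lambda p_j(\lambda)=a_{j+1}p_{j+1}(\lambda)+b_jp_j(\lambda)+a_jp_{j-1}(\lambda),
\end{equation}
with $a_0=0$ and $a_j>0$ for $j\ge1$. Let $A$ be the $N\times N$ symmetric tridiagonal matrix with $A_{jj}=b_j$ and $A_{j-1,j}=a_j$. The roots are distinct, and
\begin{equation}\label{eq:diag}
QAQ^\top=\Lambda:=\mathrm{diag}(\lambda_0,\ldots,\lambda_{N-1})
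\end{equation}
for any ordering of the roots \cite{Szego}. We write $F_\ell\in\R^N$ for row $\ell$ of $F$, so $\wh x_\ell=\langle F_\ell,x\rangle$. For $J\subseteq[N]$, the \emph{filter} $P_J:=\sum_{\ell\in J}F_\ell F_\ell^\top=F^\top\Pi_JF$ keeps the coefficients in $J$.

\paragraph{Blocks and tiles.} For $0\le h\le L$, the \emph{blocks of level $h$} are the nonempty sets $\{i2^{L-h},\ldots,(i+1)2^{L-h}-1\}\cap[N]$. They form a tree with root $[N]$ and singleton leaves, in which each node has at most two children.

Let $I_h(s)$ be the block of level $h$ containing $s$. For $h\ge1$ let $B_h(s):=I_{h-1}(s)\setminus I_h(s)$ be its sibling, which may be empty, and let $B_0(s):=\{s\}$. The \emph{tiles of layer $h\ge1$} are the rectangles $I_h(s)\times B_h(s)$. The tiles of layer $0$ are the diagonal entries. The tiles partition $[N]\times[N]$, and two tiles of the same layer share no row and no column.

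\section{Overview}\label{sec:overview}
\paragraph{Rational structure.} A tridiagonal matrix almost commutes with truncation to the degrees below a threshold: the commutator has rank at most two. By \eqref{eq:diag}, the inner products of truncated eigenvectors therefore have the form $(\text{rank two})/(\lambda_\ell-\lambda_{\ell'})$. In the Fourier case, the same kind of boundary term produces the rational function used in \cite{CCSW}.

A matrix of this form has small numerical rank when its rows and columns lie on opposite sides of a gap. The rank is logarithmic in the ratio between the spread of the rows and the size of the gap. For a general family this ratio can be exponential in $N$, so cutting the sorted roots in half is unsafe. We cut only around \emph{clusters}, where the ratio is at most $N$. We then list the roots so that every prefix is a union of $\log N$ clusters.

\paragraph{Sampling the filters.} Each tile of $P_J$ has norm at most one, so small numerical rank gives small Frobenius norm. To estimate $(P_Jr)_s$, pick a random layer and then a column of the corresponding tile, with probability proportional to the squared entry. The variance, summed over all $s$, is only $\tO(1)\cdot\|r\|^2$.

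\paragraph{Searching with budgets.} We descend the tree of blocks and keep $\tO(k)$ blocks per level. Sampling separately for each block would cost $\tO(\kappa k^2)$ queries. To share samples, each block carries an integer \emph{budget}, an upper bound on the number of important coefficients still tracked inside it. Columns are drawn from a mixture weighted by the budgets. An individual block may then have large variance, but the budget-weighted sum of variances is small. This bounds the expected energy of the coefficients that we lose, which is all that \eqref{eq:goal} requires.

\paragraph{Turning points.} A Hermite or Laguerre function has squared amplitude about $t^{-1/2}$ at relative distance $t$ from its turning point. Discarding the range $t<\eta^2$ loses energy $O(\eta)$ and leaves height $O(1/\eta)$, which gives the envelope. Conversely, $k$ neighbouring basis vectors can be combined into a signal that lives on a $1/k^2$ fraction of the coordinates. An algorithm has to find that fraction.

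\section{Dyadic Filters for Orthogonal Polynomials}\label{sec:filters}
This section proves the following form of Lemma~\ref{inf:filters}.

\begin{theorem}\label{thm:filters}
Given $Q$ and its roots, one can compute in $\poly(N)$ time an ordering of the roots with the following property. For $F\in\{Q,Q^\top\}$ one can build in $\poly(N)$ time matrices $K_J$, one for each block $J$ and stored in $\tO(N^2)$ total space, such that:
\begin{enumerate}
\item $\|K_J-P_J\|\le N^{-2}$.
\item Every tile of $K_J$ has squared Frobenius norm at most $V=O(\log^3N)$.
\item In $(\log N)^{O(1)}$ time one can compute an entry $K_J(s,t)$, compute the sum $\sum_{t\in B_h(s)}K_J(s,t)^2$, or draw $t\in B_h(s)$ with probability proportional to $K_J(s,t)^2$.
\end{enumerate}
\end{theorem}

Call a set $C$ of roots that are consecutive on the real line a \emph{cluster} if no gap between neighbouring roots of $C$ exceeds the distance from $C$ to the remaining roots. We identify $C$ with its set of row indices. The proof uses two lemmas, which are proved in Section~\ref{sec:pf-filters}.

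\begin{lemma}\label{lem:order}
One can order the roots in polynomial time so that every prefix is a disjoint union of at most $L$ clusters.
\end{lemma}

\begin{lemma}\label{lem:cluster}
Let $C$ be a cluster, $T=\{0,\ldots,j\}$ a prefix of the degrees, and $n\ge1$ an integer. One can compute in $\poly(N,n)$ time a matrix of rank at most $8n(L+1)$ within spectral distance $4\cdot3^{-n}$ of $[\Pi_C,Q\Pi_TQ^\top]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:filters}]
Order the rows of $Q$ by Lemma~\ref{lem:order}. Let $S$ be an interval of rows and $T$ an interval of columns. Each is a difference of two prefixes, and $[\Pi_S,Q\Pi_TQ^\top]$ is bilinear in $(\Pi_S,\Pi_T)$. So this commutator is a signed sum of at most $4L$ commutators covered by Lemma~\ref{lem:cluster}. Take $n=O(\log N)$ with $16L\cdot3^{-n}\le N^{-2}/L$. Then the commutator is within $N^{-2}/L$ of a matrix of rank $R:=32nL(L+1)=O(\log^3N)$.

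For blocks $I$ and $J$ we have
\[
[\Pi_I,P_J]=[\Pi_I,Q\Pi_JQ^\top]\ \text{ if }F=Q^\top,\qquad
[\Pi_I,P_J]=-Q^\top[\Pi_J,Q\Pi_IQ^\top]Q\ \text{ if }F=Q .
\]
An off-diagonal tile of $P_J$ with row set $I$ is a submatrix of $[\Pi_I,P_J]$. Hence it is within $N^{-2}/L$ of a matrix of rank at most $R$. Define $K_J$ by replacing every off-diagonal tile with this approximation.

Tiles in one layer have disjoint rows and columns, so each of the $L$ off-diagonal layers changes by at most $N^{-2}/L$ in norm. This is Property~1. A tile of $K_J$ has rank at most $R$ and norm at most $2$, which gives Property~2 with $V:=4R$.

Store each tile as $XY^\top$, where $X$ and $Y$ have $R$ columns. For every block $B'$ inside the column set of the tile, also store the Gram matrix of the rows of $Y$ indexed by $B'$. This takes $O(NLR^2)$ numbers for each of the $O(N)$ blocks $J$. An entry costs $O(R)$ time, and the squared norm of a row restricted to $B'$ costs $O(R^2)$ time. Descending through the blocks $B'$ according to these norms draws a column. This is Property~3.
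\end{proof}

\begin{remark}
Only two properties of $A$ are used: its eigenvalues are distinct, and $\Pi_TA(I-\Pi_T)$ has rank at most one for each prefix $T$. If this rank is at most $\omega$, the same proof multiplies $R$ by $\omega$. So Theorems~\ref{thm:filters} and~\ref{thm:main} extend, with an extra factor $\poly(\omega)$, to the eigenbasis of any symmetric matrix of bandwidth $\omega$ with simple spectrum.
\end{remark}

\subsection{Proofs of Lemma~\ref{lem:order} and Lemma~\ref{lem:cluster}}\label{sec:pf-filters}
\begin{proof}[Proof of Lemma~\ref{lem:order}]
The set of all roots is a cluster. Splitting a cluster at a largest internal gap gives two clusters. Repeating this produces a binary tree of clusters whose leaves are the roots. List the leaves in depth-first order, always visiting a child with the most leaves first.

A proper prefix consists of the leaves that precede some leaf $v$. It is the disjoint union of the first children of those nodes at which the path to $v$ enters the second child. Each such step at least halves the number of leaves below the current node. So there are at most $L$ of them.
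\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Let $M:=Q\Pi_TQ^\top$. By \eqref{eq:diag}, $[\Lambda,M]=Q[A,\Pi_T]Q^\top$, and $[A,\Pi_T]$ has at most two nonzero entries. Thus
\begin{equation}\label{eq:CD}
\big((\lambda_\ell-\lambda_{\ell'})M_{\ell\ell'}\big)_{\ell,\ell'}\ \text{ has rank at most }2 .
\end{equation}
Let $X_+$ and $X_-$ be the parts of $M$ whose rows are in $C$ and whose columns are the roots to the right and to the left of $C$, respectively. Then $[\Pi_C,M]=X_++X_--X_+^\top-X_-^\top$. By symmetry it suffices to approximate $X_+$ within $3^{-n}$ by a matrix of rank $2n(L+1)$.

Let $g$ be the length of the gap immediately to the right of $C$, and let $t_\ell>0$ be the distance from $\lambda_\ell$ to the midpoint of that gap. For a row $\ell$ and a column $\ell'$ of $X_+$ we have $\lambda_{\ell'}-\lambda_\ell=t_\ell+t_{\ell'}$. Since $C$ is a cluster, every row has $g/2\le t_\ell\le Ng$.

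For $y>0$ put $\psi_y(t):=\frac{t-y}{t+y}$. Then $|\psi_y(t)|\le1$ for $t>0$, $|\psi_y(t)|\le\frac13$ for $y\le t\le2y$, and
\begin{equation}\label{eq:psi}
1-\psi_y(t)\psi_y(t')=\frac{2y\,(t+t')}{(t+y)(t'+y)} .
\end{equation}
Suppose $Y$ is a matrix for which $((t_\ell+t_{\ell'})Y_{\ell\ell'})$ has rank at most $2$. Set $Y'_{\ell\ell'}:=\psi_y(t_\ell)Y_{\ell\ell'}\psi_y(t_{\ell'})$. By \eqref{eq:psi}, $Y-Y'$ has rank at most $2$. Moreover $Y'$ is a diagonal rescaling of $Y$, so it satisfies the same hypothesis.

By \eqref{eq:CD} we may start from $Y=X_+$. Apply the step $n$ times for each $y=2^ig/2$ with $0\le i\le L$. The total change has rank at most $2n(L+1)$. Each row has $t_\ell\in[y,2y]$ for one of these $y$. So the final matrix is $D_1X_+D_2$ with diagonal factors satisfying $\|D_1\|\le3^{-n}$ and $\|D_2\|\le1$. Since $\|X_+\|\le\|M\|\le1$, its norm is at most $3^{-n}$.
\end{proof}

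\section{Sparse Recovery in Time $\tO(\kappa k^2)$}\label{sec:alg}
\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds. Let $F$ be an orthogonal polynomial transform, $k\ge1$, $\epsilon,\delta\in(0,1)$, and $\kappa:=\kappa_F(\frac{c\epsilon}{k\log N})$. After $\poly(N)$ preprocessing that is independent of $x$ and stores $\tO(N^2)$ numbers, there is an algorithm that makes $\tO(\kappa k/\epsilon^2)$ queries and takes $\tO(\kappa k^2/\epsilon^3)$ time. For every $x\in\R^N$, with probability at least $0.99$, it outputs a $2k$-sparse $z$ satisfying \eqref{eq:goal}.
\end{theorem}

We use the parameters
\[
\epsilon_0:=\frac{\epsilon}{100},\qquad\tau:=\frac{\epsilon_0}{k},\qquad\theta:=\frac{\epsilon_0}{1300L},\qquad\eta:=\frac{\theta}{16k}.
\]
If $\tau<1/N$, then reading $x$ and multiplying by $F$ meets the stated bounds. So assume $\tau\ge1/N$, which forces $N\ge100$.

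The preprocessing builds the matrices of Theorem~\ref{thm:filters} and an $\eta$-envelope $u$ of mass at most $\kappa_F(\eta/2)$. The envelope is found by linear programming, after rounding each $F_{\ell s}^2$ up by at most $\eta/(2N)$ to a rational with $O(\log N)$ bits. In the rest of this section $\kappa$ denotes the mass of $u$, and $D(s):=u_s/\kappa$. Define the clipped rows $F'_{\ell s}:=\mathrm{sign}(F_{\ell s})\min\{|F_{\ell s}|,\sqrt{u_s}\}$. Since $(|f|-\sqrt u)_+^2\le(f^2-u)_+$, they satisfy
\begin{equation}\label{eq:clip}
(F'_{\ell s})^2\le\kappa D(s)\qquad\text{and}\qquad\|F_\ell-F'_\ell\|^2\le\eta .
\end{equation}

The algorithm repeatedly locates and estimates the large coefficients of a residual $r$. The location step is the main part and is proved in Section~\ref{sec:pf-locate}.

\begin{lemma}\label{lem:locate}
Given query access to $r\in\R^N$, Algorithm~\ref{alg:locate} makes $\tO(\kappa k/\epsilon^2)$ queries, takes $\tO(\kappa k^2/\epsilon^3)$ time, and returns a set $U$ of size $\tO(k/\epsilon)$. For every fixed $T\subseteq[N]$ with $|T|\le k$, with probability at least $0.9$,
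\[
\|\wh r_{T\setminus U}\|^2\le2\epsilon_0\|r\|^2 .
\]
\end{lemma}

\begin{claim}\label{clm:estimate}
Given $U\subseteq[N]$ and $\beta\in(0,\frac12)$, one can estimate all $\wh r_\ell$ with $\ell\in U$ to within $2\sqrt\tau\|r\|$, with probability $1-\beta$. This takes $O(\frac\kappa\tau\log\frac N\beta)$ queries and $\tO(|U|)$ time per query.
\end{claim}
\begin{proof}
For $s\sim D$, the variable $F'_{\ell s}r_s/D(s)$ has mean $\langle F'_\ell,r\rangle$. By \eqref{eq:clip}, this mean is within $\sqrt\eta\|r\|\le\sqrt\tau\|r\|$ of $\wh r_\ell$, and the second moment is at most $\kappa\|r\|^2$. An average of $\lceil4\kappa/\tau\rceil$ samples is within $\sqrt\tau\|r\|$ of the mean with probability at least $3/4$. Take the median of $O(\log\frac N\beta)$ averages, using the same samples for all $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $z=0$ and perform $n:=\lceil\log_2(1/\delta)\rceil$ rounds. In each round let $r:=x-F^\top z$, so that $\wh r=\wh x-z$. A query to $r$ costs one query to $x$ and $O(k)$ time. A round has three steps.
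\begin{enumerate}
\item Let $U$ be the union of $\supp(z)$ and the outputs of $O(\log(2n))$ independent runs of Algorithm~\ref{alg:locate}.
\item For $\ell\in U$, let $\tilde x_\ell$ be $z_\ell$ plus the estimate of $\wh r_\ell$ from Claim~\ref{clm:estimate} with $\beta=\frac1{200n}$.
\item Let $S\subseteq U$ index the $2k$ largest values $|\tilde x_\ell|$, or all of $U$ if $|U|<2k$. Replace $z$ by $z':=\tilde x_S$.
\end{enumerate}
The query and time bounds follow from Lemma~\ref{lem:locate} and Claim~\ref{clm:estimate}.

Let $T$ index the $k$ largest entries of $\wh x$, and let $\xi:=2\sqrt\tau\|r\|$. With probability at least $1-\frac1{100n}$, a round satisfies $|\tilde x_\ell-\wh x_\ell|\le\xi$ on $U$ and $\|\wh x_{T\setminus U}\|^2=\|\wh r_{T\setminus U}\|^2\le2\epsilon_0\|r\|^2$. Assume that this holds in all rounds. With $T':=(T\cap U)\setminus S$ and $S':=S\setminus T$,
\[
\|\wh x-z'\|^2\le\|\bott_k(\wh x)\|^2+\|\wh x_{T\setminus U}\|^2+\big(\|\wh x_{T'}\|^2-\|\wh x_{S'}\|^2\big)+2k\xi^2 .
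\]
If $T'$ is empty, the bracket is at most zero. Otherwise $|S|=2k$, so $|S'|\ge k+|T'|$. Let $y:=\min_{\ell\in S'}|\wh x_\ell|$. Every $\ell\in T'$ has $|\wh x_\ell|\le y+2\xi$, so the bracket is at most
\[
|T'|(y+2\xi)^2-(k+|T'|)y^2\le k(4y\xi+4\xi^2-y^2)\le8k\xi^2 .
\]
Since $10k\xi^2=40\epsilon_0\|r\|^2$, we get
\[
\|\wh x-z'\|^2\le\|\bott_k(\wh x)\|^2+0.42\,\epsilon\,\|\wh x-z\|^2 .
\]
Now $0.42\epsilon\le\min\{\frac12,\frac\epsilon{1+\epsilon}\}$, so $n$ rounds give \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:locate}}\label{sec:pf-locate}
Set
\[
W:=\lceil25600L/\tau\rceil,\qquad\gamma:=\lceil\kappa/\theta\rceil,\qquad m:=2\gamma W(L+1)^2V .
\]
At each level, every block $J$ has an integer budget $w_J\ge0$, and $J$ is \emph{active} if $w_J>0$. Given the budgets and a row $s$, define for $t\in B_h(s)$
\begin{equation}\label{eq:p}
p(t\mid s):=\frac1{L+1}\cdot\frac{\sum_Jw_JK_J(s,t)^2}{n_h(s)},\qquad\text{where }n_h(s):=\sum_Jw_J\sum_{t'\in B_h(s)}K_J(s,t')^2 .
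\end{equation}
To draw from $p(\cdot\mid s)$, choose $h\in\{0,\ldots,L\}$ uniformly, choose $J$ in proportion to its term in $n_h(s)$, and choose $t$ by Property~3 of Theorem~\ref{thm:filters}. If $n_h(s)=0$, we set $p(t\mid s):=0$ on $B_h(s)$; such a draw is void and contributes zero to all sums.

\begin{algorithm}[h]
\caption{Locating the large coefficients}\label{alg:locate}
\begin{algorithmic}[1]
\Procedure{Locate}{$r$}
\State $w_{[N]}\gets W$
\For{level $b=1,\ldots,L$}
\State each block of level $b$ inherits the budget of its parent
\For{$i=1,\ldots,\gamma W$}
\State draw $s_i\sim D$, then draw $m_i:=\lceil m/i\rceil$ independent columns $t_{i,1},\ldots,t_{i,m_i}\sim p(\cdot\mid s_i)$
\EndFor
\For{each active block $J$, with $g_J:=\gamma w_J$}
\State $Z_{J,i}\gets\frac1{m_i}\sum_{e=1}^{m_i}K_J(s_i,t_{i,e})\,r_{t_{i,e}}/p(t_{i,e}\mid s_i)$ for $i\le g_J$
\State $S_J\gets\frac1{g_J}\sum_{i\le g_J}Z_{J,i}^2/D(s_i)$
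\EndFor
\State $w_J\gets\lfloor WS_J/\sum_{J'}S_{J'}\rfloor$ for active $J$ \Comment{all budgets are $0$ if the sum is $0$}
\EndFor
\State \Return $U:=\{\ell:w_{\{\ell\}}>0\}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The budgets sum to at most $W$ after an update, and to at most $2W$ after inheritance. Hence $|U|\le W$, and each level has at most $2W$ active blocks. A level draws $\sum_im_i=O(m\log(2\gamma W))=\tO(\kappa k/\epsilon^2)$ columns, and each column costs one query and $\tO(W)$ time. This proves the resource bounds.

The algorithm is invariant under scaling of $r$, and the case $r=0$ is trivial. So assume $\|r\|=1$. In the next two claims we fix one level and condition on all earlier levels.

\begin{claim}\label{clm:var}
There are numbers $\mu_J\ge\|K_Jr\|^2$, indexed by the active blocks, such that $\sum_J\mu_J\le4$ and, for all $i\le g_J$,
\[
\E[Z_{J,i}\mid s_i]=(K_Jr)_{s_i}\qquad\text{and}\qquad\E\big[Z_{J,i}^2/D(s_i)\big]\le\mu_J .
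\]
\end{claim}
\begin{proof}
For active $J$ we have $p(t\mid s)>0$ whenever $K_J(s,t)\ne0$, so $Z_{J,i}$ is conditionally unbiased. Let $v_J:=\sum_{s,t}K_J(s,t)^2r_t^2/p(t\mid s)$, summed over the pairs with $p(t\mid s)>0$. Summing the conditional second moments over $s$ gives
\[
\E\big[Z_{J,i}^2/D(s_i)\big]\le\|K_Jr\|^2+\frac{v_J}{m_i}\le\|K_Jr\|^2+\frac{g_Jv_J}{m}=:\mu_J .
\]
The projectors $P_J$ of one level are mutually orthogonal. So Property~1 gives $\sum_J\|K_Jr\|^2\le2+2N\cdot N^{-4}\le3$. By \eqref{eq:p},
\[
\sum_Jw_Jv_J\le(L+1)\sum_tr_t^2\sum_{h=0}^L\ \sum_{s:\,t\in B_h(s)}n_h(s).
\]
For fixed $t$ and $h$, the inner sum runs over the rows of at most one tile. It equals the $w_J$-weighted sum of the squared Frobenius norms of that tile, which is at most $2WV$ by Property~2. Therefore $\sum_Jg_Jv_J/m\le2\gamma W(L+1)^2V/m=1$.
\end{proof}

\begin{claim}\label{clm:score}
Let $J$ be active. Let $G\subseteq J$ be a nonempty set, fixed before this level, with $|G|\le\min\{k,w_J\}$ and $\wh r_\ell^{\,2}\ge\tau$ on $G$. Then $E:=\|\wh r_G\|^2$ satisfies
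\[
E\cdot\Pr[S_J<E/64]\le\theta\,(16\mu_J+E).
\]
\end{claim}
\begin{proof}
If $E\le\theta\mu_J$ there is nothing to prove, so assume $E>\theta\mu_J$. Let $f:=\sum_{\ell\in G}\wh r_\ell F_\ell$ and $f':=\sum_{\ell\in G}\wh r_\ell F'_\ell$. Then $\|f\|^2=\langle f,P_Jr\rangle=E$. By \eqref{eq:clip} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:f}
(f'_s)^2\le|G|E\kappa D(s)\le g_J\theta E\,D(s),\qquad\|f-f'\|^2\le|G|E\eta\le\theta E/16 .
\end{equation}
In particular $\|f'\|^2\le2E$. Since $N^{-2}\le\sqrt\tau/4\le\sqrt E/4$,
\[
\langle f',K_Jr\rangle\ge E-N^{-2}\sqrt E-\sqrt{\theta E\mu_J/16}\ge E/2 .
\]
Consider the two averages of independent terms
\[
X:=\frac1{g_J}\sum_{i\le g_J}\frac{f'_{s_i}Z_{J,i}}{D(s_i)},\qquad Y:=\frac1{g_J}\sum_{i\le g_J}\frac{(f'_{s_i})^2}{D(s_i)} .
\]
They are used only in the analysis. Since $f'$ vanishes wherever $D$ does, Claim~\ref{clm:var} and \eqref{eq:f} give
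\[
\E X=\langle f',K_Jr\rangle\ge\frac E2,\quad\mathrm{Var}\,X\le\theta E\mu_J,\quad\E Y=\|f'\|^2\le2E,\quad\mathrm{Var}\,Y\le2\theta E^2 .
\]
By Chebyshev's inequality, $\Pr[X<E/4]\le16\theta\mu_J/E$ and $\Pr[Y>4E]\le\theta/2$. Outside these two events, the Cauchy--Schwarz inequality gives $S_J\ge X^2/Y\ge E/64$.
\end{proof}

We now finish the proof of Lemma~\ref{lem:locate}. Let $H_0:=\{\ell\in T:\wh r_\ell^{\,2}\ge\tau\}$. The other elements of $T$ carry energy at most $k\tau=\epsilon_0$. We define sets $H_0\supseteq H_1\supseteq\cdots\supseteq H_L$ such that, after the update at level $b$,
\begin{equation}\label{eq:inv}
w_J\ge|H_b\cap J|\qquad\text{for every block $J$ of level }b .
\end{equation}
This holds for $b=0$ because $W\ge k$.

At level $b$, put $G_J:=H_{b-1}\cap J$ and $E_J:=\|\wh r_{G_J}\|^2$. By \eqref{eq:inv}, the inherited budget of $J$ is at least $|G_J|$. Call the level \emph{bad} if $\sum_JS_J>400L$, and call a block with $G_J\ne\emptyset$ \emph{lost} if $S_J<E_J/64$. If the level is bad, set $H_b:=\emptyset$. Otherwise let $H_b$ be the union of the nonempty sets $G_J$ of the blocks that are not lost. Such a block has
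\[
\frac{WS_J}{\sum_{J'}S_{J'}}\ge\frac{W\tau|G_J|}{64\cdot400L}\ge|G_J|,
\]
so \eqref{eq:inv} is preserved. In particular $H_L\subseteq U$.

Claim~\ref{clm:var} gives $\E\sum_JS_J\le4$. So the probability that some level is bad is at most $0.01$. By Claim~\ref{clm:score}, the expected sum of $E_J$ over the lost blocks of one level is at most $\theta(16\cdot4+1)=65\theta$. By Markov's inequality, the sum over all levels is at most $1300L\theta=\epsilon_0$ with probability at least $0.95$. Thus $\|\wh r_{T\setminus U}\|^2\le2\epsilon_0$ with probability at least $0.94$. \qed

\section{Necessity of Envelopes}\label{sec:char}
In this section an algorithm may be adaptive, may take unlimited time, and may output a vector of any sparsity. It must succeed on every input with probability at least $0.9$.

\begin{theorem}\label{thm:char}
Let $F$ be an orthogonal matrix. If an algorithm with at most $q$ queries achieves \eqref{eq:goal} for $k=1$ and $\delta=\epsilon$, then $\kappa_F(2\epsilon)\le10q$.

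Consequently, the three conditions of Theorem~\ref{inf:char} are equivalent, where Condition~2 refers to \eqref{eq:goal} with $\delta=\epsilon$ and Condition~3 allows the preprocessing of Theorem~\ref{thm:main}.
\end{theorem}

Both this theorem and the lower bound of Section~\ref{sec:HL} rest on one observation.

\begin{fact}\label{fact:zero}
Suppose an algorithm makes at most $q$ queries and guarantees $\|\wh x-z\|^2\le C\|\bott_k(\wh x)\|^2+\delta\|x\|^2$. Let $\pi(s)$ be the probability that it queries $s$ on the zero input, so $\sum_s\pi(s)\le q$. Then every $x$ with $(1-\delta)\|x\|^2>C\|\bott_k(\wh x)\|^2$ satisfies $\sum_{s\in\supp(x)}\pi(s)>0.1$.
\end{fact}
\begin{proof}
Suppose the sum is at most $0.1$. On the zero input, with probability at least $0.8$, the algorithm avoids $\supp(x)$ and outputs $0$. With the same random choices it also outputs $0$ on $x$. But $0$ is not a valid output for $x$.
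\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $u:=10\pi$. Fix a row $\ell$, and let $x$ be the restriction of $F_\ell$ to $\{s:F_{\ell s}^2>u_s\}$. Put $y:=\|x\|^2\le1$. Then $\sum_{s\in\supp(x)}\pi(s)\le0.1$. Also $\wh x_\ell=y$, so $\|\bott_1(\wh x)\|^2\le y-y^2$. Fact~\ref{fact:zero} gives $(1-\epsilon)y\le(1+\epsilon)(y-y^2)$, and hence $y\le2\epsilon$. Since $\sum_s(F_{\ell s}^2-u_s)_+\le y$, the vector $u$ is a $2\epsilon$-envelope of mass at most $10q$.

This shows that Condition~2 implies Condition~1. Theorem~\ref{thm:main} shows that Condition~1 implies Condition~3, and Condition~3 contains Condition~2.
\end{proof}

\section{Hermite and Laguerre Transforms}\label{sec:HL}
The Hermite weight is $e^{-\lambda^2}$ on $\R$, with $b_j=0$ and $a_j=\sqrt{j/2}$. The Laguerre weight with parameter $\alpha>-1$ is $\lambda^\alpha e^{-\lambda}$ on $(0,\infty)$, with $b_j=2j+\alpha+1$ and $a_j=\sqrt{j(j+\alpha)}$. In this section constants may depend on $\alpha$, and $N$ is sufficiently large. The roots are listed in increasing order, which affects neither $\kappa_F$ nor the query complexity.

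\begin{theorem}\label{thm:HL}
Let $Q$ be the Hermite matrix or a Laguerre matrix, and let $F\in\{Q,Q^\top\}$.
\begin{enumerate}
\item The algorithm of Theorem~\ref{thm:main} makes $\tO(k^2/\epsilon^3)$ queries and takes $\tO(k^3/\epsilon^4)$ time.
\item For every $C\ge1$ there is $c>0$ such that the following holds for $k\le cN^{1/3}$. Any algorithm that guarantees $\|\wh x-z\|^2\le C\|\bott_k(\wh x)\|^2+\frac12\|x\|^2$ with probability $0.9$ makes at least $ck^2$ queries.
\end{enumerate}
\end{theorem}

The first part follows by substituting the next lemma into Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:HLenv}
For these transforms, $\kappa_F(\eta)\lesssim\frac{\log N}{\eta}$ for all $\eta\in(0,1)$.
\end{lemma}

We treat the two families together. Define
\[
\begin{array}{llll}
\text{Hermite:}&y_\ell:=\lambda_\ell,&\nu_j:=2j+1,&\varphi_j(y):=e^{-y^2/2}p_j(y);\\[2pt]
\text{Laguerre:}&y_\ell:=\sqrt{\lambda_\ell},&\nu_j:=4j+2\alpha+2,&\varphi_j(y):=\sqrt2\,y^{\alpha+1/2}e^{-y^2/2}p_j(y^2).
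\end{array}
\]
Let $\sigma_\ell:=(\nu_N-y_\ell^2)^{-1/2}$ and $G_j(y):=(\nu_j^{1/3}+|\nu_j-y^2|)^{-1/2}$. We use the following classical estimates.

\begin{fact}\label{fact:classical}
\begin{enumerate}
\item $\varphi_j(y)^2\lesssim G_j(y)$, except in the Laguerre case for $y^2\le1/\nu_j$, where $\varphi_j(y)^2\lesssim1/(y\nu_j)$ \cite{AW,Muck}.
\item $\nu_N-y_\ell^2\gtrsim N^{1/3}$ for all $\ell$. In the Laguerre case also $y_0\gtrsim N^{-1/2}$ \cite{Szego}.
\item $\sum_{j<N}\varphi_j(y_\ell)^2\gtrsim1/\sigma_\ell$, and $|y_\ell-y_{\ell'}|\gtrsim\sigma_\ell$ for all $\ell'\ne\ell$ \cite{LL1,LL2}.
\end{enumerate}
\end{fact}

\subsection{Proof of Lemma~\ref{lem:HLenv}}
We have $Q_{\ell j}^2=\varphi_j(y_\ell)^2/\sum_{i<N}\varphi_i(y_\ell)^2$. In the exceptional range of Fact~\ref{fact:classical}(1), $y_\ell=O(1)$, so $\sigma_\ell\lesssim N^{-1/2}$. Parts 2 and 3 give $y_\ell\gtrsim(\ell+1)N^{-1/2}$ there. Therefore, for all $\ell$ and $j$,
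\begin{equation}\label{eq:entry}
Q_{\ell j}^2\lesssim\sigma_\ell\,G_j(y_\ell)+\frac1{(\ell+1)(j+1)} .
\end{equation}
In either direction, the second term is absorbed by adding $O(\frac1{s+1})$ to $u_s$, which costs mass $O(\log N)$. We omit it below. It suffices to construct an $O(\eta)$-envelope of mass $O(\frac{\log N}\eta)$ for every sufficiently small $\eta$.

\paragraph{The case $F=Q$.} The coordinates are the degrees $j$. Put $d:=N-j$ and $u_j:=C_0/(\eta d)$ for a large constant $C_0$. The mass of $u$ is $O(\frac{\log N}\eta)$.

Fix a row $\ell$. Let $\Delta\in\{2,4\}$ be the increment of $\nu_j$, and let $d_0:=(\nu_N-y_\ell^2)/\Delta\gtrsim1$. Then $y_\ell^2-\nu_j=\Delta(d-d_0)$, so
\begin{equation}\label{eq:turn}
\sigma_\ell\,G_j(y_\ell)\lesssim\big(d_0\,(1+|d-d_0|)\big)^{-1/2} .
\end{equation}

First suppose $d\ge2d_0+2$. Whenever $y_\ell^2\ge\nu_i+1$, the formulas for the coefficients give $|\lambda_\ell-b_i|\ge a_i+a_{i+1}$. By induction on $i$, the recurrence \eqref{eq:rec} then gives $|p_{i+1}(\lambda_\ell)|\ge|p_i(\lambda_\ell)|$. Hence $|Q_{\ell i}|\ge|Q_{\ell j}|$ for all $i$ with $d_0+1\le N-i\le d$. There are at least $d/2$ such $i$, and the row has norm one. So $Q_{\ell j}^2\le2/d\le u_j$.

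Next suppose $d<2d_0+2$ and $1+|d-d_0|\ge\eta^2d_0$. Then \eqref{eq:turn} is $O(\frac1{\eta d_0})=O(\frac1{\eta d})$, which is covered by $u_j$.

The remaining coordinates have $1+|d-d_0|<\eta^2d_0$. Their total contribution to \eqref{eq:turn} is $O\big(\sum_{1\le i\le\eta^2d_0}(d_0i)^{-1/2}\big)=O(\eta)$.

\paragraph{The case $F=Q^\top$.} The coordinates are the roots. Put $u_\ell:=C_0\sigma_\ell/(\eta(1+|y_\ell|))$. By Fact~\ref{fact:classical}(3), the intervals $Y_\ell:=[y_\ell-c_0\sigma_\ell,y_\ell+c_0\sigma_\ell]$ are disjoint for a small constant $c_0$. Since $\sigma_\ell\lesssim1$, the mass of $u$ is
\[
O\Big(\frac1\eta\int_{|y|\lesssim\sqrt N}\frac{\mathrm dy}{1+|y|}\Big)=O\Big(\frac{\log N}\eta\Big).
\]

Fix a degree $j$ and write $\nu:=\nu_j$. Suppose $\nu^{1/3}+|\nu-y_\ell^2|\ge\eta^2\nu$. Since $y_\ell^2\le\nu+|\nu-y_\ell^2|$, the left side is also $\gtrsim\eta^2(1+|y_\ell|)^2$. So $\sigma_\ell G_j(y_\ell)$ is covered by $u_\ell$.

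The remaining roots satisfy $\nu^{1/3}+|\nu-y_\ell^2|<\eta^2\nu$. For them we claim $(1+|y_\ell|)\sigma_\ell\lesssim\nu^{1/3}$. If $y_\ell^2\le\nu_N/2$, the left side is $O(1)$. Otherwise $\nu\gtrsim N$, and the left side is $O(N^{1/2}\cdot N^{-1/6})$ by Fact~\ref{fact:classical}(2). This proves the claim, so $y^2$ varies by $O(\nu^{1/3})$ on $Y_\ell$. Hence $G_j(y)\gtrsim G_j(y_\ell)$ and $|\nu-y^2|\lesssim\eta^2\nu$ on $Y_\ell$. Summing over these roots,
\[
\sum_\ell\sigma_\ell\,G_j(y_\ell)\lesssim\int_{|\nu-y^2|\lesssim\eta^2\nu}\frac{\mathrm dy}{\sqrt{|\nu-y^2|}}\lesssim\eta .
\]
This completes the proof. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:HL}}
Let $a:=a_N$ and $e_j:=b_j+2a_j$. For $N/4\le j\le N/2$, both families satisfy
\begin{equation}\label{eq:slow}
a_j\asymp e_j\asymp a,\qquad|a_{j+1}-a_j|+|b_{j+1}-b_j|\lesssim a/N,\qquad e_{j+1}-e_j\asymp a/N .
\end{equation}
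The hard inputs come from vectors that are localized both in degree and among the roots.

\begin{claim}\label{clm:packet}
Let $J=\{j,\ldots,j+n-1\}\subseteq[N/4,N/2]$, let $3\le h\le n$, and put $\rho:=a(h^2/n^2+n/N)$. There are a unit vector $v$ supported on $J$ and a number $\mu$ with $|\mu-e_j|\lesssim\rho$ such that, for every $B\ge1$,
\[
\sum_{\ell:\,|\lambda_\ell-\mu|>B\rho/h}(Qv)_\ell^2\lesssim B^{-2}.
\]
\end{claim}
\begin{proof}
Let $A_J$ be the principal submatrix of $A$ on $J$. By \eqref{eq:slow}, it is within $O(an/N)$ of the tridiagonal matrix with constant entries $b_j$ and $a_j$. That matrix has eigenvalues $b_j+2a_j\cos\frac{\pi i}{n+1}$ for $1\le i\le n$. By Weyl's inequality, the top $h$ eigenvalues of $A_J$ are within $O(\rho)$ of $e_j$. So three of them lie in an interval of length $O(\rho/h)$. Let $\mu$ be one of the three.

The span of their eigenvectors contains a unit vector $v$ that vanishes at both ends of $J$. Extend $v$ by zero. Then $Av$ agrees with $A_Jv$ on $J$ and vanishes elsewhere. By \eqref{eq:diag},
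\[
\sum_\ell(\lambda_\ell-\mu)^2(Qv)_\ell^2=\|(A-\mu I)v\|^2\lesssim(\rho/h)^2 .
\]
The claim follows by Markov's inequality.
\end{proof}

Fix a constant $B$ that is large in terms of $C$. From now on, constants may depend on $B$. At least one query is always necessary, so we may assume that $k$ exceeds a large constant. In each direction we construct $\Omega(k^2)$ inputs with disjoint supports, each satisfying $\frac12\|x\|^2>C\|\bott_k(\wh x)\|^2$. Fact~\ref{fact:zero} then gives $q=\Omega(k^2)$.

\paragraph{The case $F=Q^\top$.} Apply Claim~\ref{clm:packet} with $n=k$ and $h=3$. Since $k^3\le N$, we have $\rho\lesssim a/k^2$. Let $x$ be $Qv$ restricted to the roots with $|\lambda_\ell-\mu|\le B\rho$. The vector $v$ is $k$-sparse, and $\|\wh x-v\|^2=\|x-Qv\|^2$ is at most a fixed multiple of $B^{-2}$. So $x$ has the required property. Its support consists of roots within $O(a/k^2)$ of $e_j$. Let $j$ run through $[N/4,N/3]$ in steps of $\lceil C_1N/k^2\rceil$ for a large constant $C_1$. By \eqref{eq:slow}, the $\Omega(k^2)$ resulting supports are disjoint.

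\paragraph{The case $F=Q$.} Let $k':=\lfloor k/C_2\rfloor$ for a large constant $C_2$. Apply Claim~\ref{clm:packet} with $n:=\lfloor N/k'^2\rfloor$ and $h:=\lfloor n/k'\rfloor\ge3$. Then $\rho\le2a/k'^2$ and $\rho/h\lesssim ak'/N$. Take $x:=v$.

Up to a fixed multiple of $B^{-2}$, all the energy of $\wh x=Qv$ lies on roots within $O(ak'/N)$ of $\mu\asymp a$. By Fact~\ref{fact:classical}(3), the numbers $y_\ell$ are $\Omega(N^{-1/2})$-separated. So in both families the roots of size $\asymp a$ are $\Omega(a/N)$-separated. The relevant roots therefore number $O(k')$, which is at most $k$ when $C_2$ is large. So $x$ has the required property. Finally, $[N/4,N/2]$ contains $\Omega(k^2)$ disjoint windows $J$ of length $n$. \qed

\appendix
\section{Related Work}\label{sec:related}
\paragraph{Sparse Fourier transforms.} Searching a tree of frequency sets by their estimated energy goes back to Goldreich and Levin \cite{GL} and Kushilevitz and Mansour \cite{KM}. Akavia, Goldwasser, and Safra \cite{AGS} used intervals of frequencies. Our outer loop of locating, estimating, and pruning is standard \cite{NT,HIKP}. The closest ideas are those of \cite{CCSW}. The rows of our filters play the role of their Haar--Fourier scaling vectors, and the estimator $Z_{J,i}$ plays the role of their procedure \textsc{ApproxAccess}. Their sampling distribution comes from an explicit decay formula. Ours is read from the filter, and Theorem~\ref{thm:filters} bounds its variance.

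\paragraph{Sparse polynomial transforms.} Gilbert et al.\ \cite{GGRRW} use filters that are low-degree polynomials in $A$, which can be evaluated exactly but resolve only wide intervals. They ask for a random permutation that would isolate nearby coefficients. We do not construct one; sampling lets us use filters of every width instead. Prony-type methods cover many families when the signal is exactly sparse \cite{PP}. Choi, Iwen, and Krahmer \cite{CIK} treat product bases in many variables. Quantum algorithms for polynomial transforms appear in \cite{JISBJ,PSHC}. The first of these also gives a Goldreich--Levin algorithm for Hermite expansions, which enumerates the degrees in each variable.

\paragraph{Weighted sampling.} Rauhut and Ward \cite{RW} precondition polynomial bases by a change of density, which corresponds to a $0$-envelope. Burq, Dyatlov, Ward, and Zworski \cite{BDWZ} observe, on the sphere, that a density alone cannot remove the peaks at turning points. Allowing $\eta>0$ in Definition~\ref{def:env} is how we handle such peaks.

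\paragraph{Rank-structured matrices.} The rank-reduction step in Lemma~\ref{lem:cluster} is the displacement argument of Beckermann and Townsend \cite{BT}, applied with a rational function of Newman's type \cite{Newman}. Kressner and \v{S}u\v{s}njara \cite{KS} give hierarchical low-rank approximations of spectral projectors of banded matrices, with ranks that depend on the spectral gap. The spin chains of \cite{VRL} indicate that such a dependence is real when the spectrum is cut in its natural order. Lemma~\ref{lem:order} avoids it by combining single-linkage clustering with the heavy-path order of \cite{ST}.

\end{document}
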